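\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\val}{\mathsf{val}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Evaluating Game Trees with Chance Moves\\ in Quantum Time $N^{1/2+o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum computer evaluates a deterministic game tree with $N$ leaves using about $\sqrt N$ queries. The known algorithms for trees with chance moves (expectiminimax trees) work layer by layer, and the overheads of the layers multiply. When the number of actions is fixed and the game is long, such overheads change the exponent.

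Here we show that the exponent remains $1/2$. Consider a game with $H$ rounds, $A$ actions per round, and arbitrary chance moves between the rounds, and let $N=A^H$. For every fixed $\eta>0$ we approximate its value within $\eps$ in quantum time $N^{1/2+\eta}\,\mathrm{poly}(1/\eps)$, up to a factor polynomial in the cost of simulating one move. The number of queries does not depend on the number of chance outcomes. It is $N^{1/2+o(1)}$ whenever $\eps=N^{-o(1)}$, which is optimal up to the $o(1)$.

We extend the query bound to trees of arbitrary shape. Finally, we determine the leading term in the exponent of quantum planning in discounted games, and show that a public-coin interactive proof with $b$ prover bits can be decided in quantum time $2^{b/2+o(b)}$ times a polynomial.
\end{abstract}

\section{Introduction}

Game trees are a basic model of sequential decision making. They underlie game playing, planning with a simulator, and the study of alternation and interactive proofs. Their evaluation is also one of the main applications of quantum search. Following Farhi, Goldstone, and Gutmann \cite{FGG}, Ambainis et al.\ \cite{ACRSZ} showed that every AND-OR formula of size $N$ can be evaluated in quantum time $N^{1/2+o(1)}$. Cleve, Gavinsky, and Yonge-Mallo \cite{CGY} extended the query bound to MIN-MAX trees.

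In many applications the tree also contains chance moves. This is so in backgammon, in Markov decision processes, and in games against nature \cite{Pap}. The value of a chance node is the average of the values of its children. A single average has a quadratic quantum speedup of its own \cite{Mon}. However, the two speedups are hard to combine over many rounds.

Consider first the reduction from MIN-MAX trees to formulas. It compares every leaf with one common threshold. Suppose that the root tosses a coin between subgames of values $x_1$ and $x_2$. Whether $(x_1+x_2)/2\geq\frac12$ is not determined by comparing $x_1$ and $x_2$ with $\frac12$. The relevant threshold for each subgame depends on the value of the other.

Consider next a recursive algorithm that uses quantum search at decision nodes and quantum mean estimation at chance nodes. Suppose that there are two actions and $H$ rounds, so that there are $N=2^H$ sequences of actions. We aim to pay a factor $\sqrt2$ per round. If the subroutines cost an additional factor $C$ per round, the total is $N^{1/2+\log_2C}$. Already $C=\sqrt2$ cancels the entire speedup. Thus, the overhead of a round must tend to $1$.

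Here, we give an algorithm with this property. For games with $A\geq2$ actions and $H$ rounds, and with $N=A^H$, it approximates the value within $\eps$ using
\[
\sqrt N\cdot\exp\!\Big(O\big(H^{2/3}\log^{1/3}(2/\eps)+\log(2/\eps)\big)\Big)
\]
queries. The bound holds for all $A$, $H$, and $\eps$ simultaneously, for all distributions at the chance nodes, and for every assignment of decisions to the two players. The algorithm is also efficient in the number of gates. Even without chance, $\Omega(\sqrt N)$ queries are necessary.

We replace the common threshold by \emph{claims}, as in Martin's proof of the determinacy of Blackwell games \cite{Mar}. Max claims that the value of a node is at least $a$, and Min claims that it is at most $b$. At a chance node each player supports a claim by claims for the children that have the same average. If the claims conflict at the node, that is, if $a>b$, then they conflict at some child. We turn this into linear algebra. Claims become vectors, and the inner product of two opposing claims is a \emph{weight} that depends on $a-b$ and vanishes when $a\leq b$. A quantum walk then tests which player can support a claim. It does not have to find the supporting claims.

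The main difficulty is the choice of the weight. We show that exponential weights pass through a chance node at essentially no cost. These weights do not vanish for $a\leq b$. So we cut the positive axis into windows and use in each window the exponential that is tangent to $(a-b)^{w^2}$, where $w$ is a parameter. Movement between windows costs a factor $1+O(1/w)$ per round. The ratio between the largest weight and the initial weight is $(2/\eps)^{O(w^2)}$, and is paid only once.

\medskip
\noindent{\em Related works.}
Kearns, Mansour, and Ng \cite{KMN} showed that classical planning with a simulator is possible at a cost independent of the number of states; see also \cite{GVM}. Quantum multilevel Monte Carlo methods for nested expectations were developed in \cite{BHSW,SWB}. For a constant number $D$ of nestings, Sun, Wang, and Blanchet \cite{SWB} obtain the cost $O(\eps^{-1}\log^{3D+1}(1/\eps))$. The closest work is that of Raat et al.\ \cite{Raat}. They show that in expectiminimax trees the quadratic speedups in the branching factor and in the accuracy can be obtained together, by nesting multilevel estimators and coherent binary searches. These algorithms use a separate subroutine for each layer. For a fixed number of rounds their dependence on $\eps$ is better than ours. To our knowledge, the exponent $1/2$ was not known for a fixed number of actions and a growing number of rounds, even for one player and constant $\eps$. Trees with randomness only at the leaves are studied in \cite{HHZ}. The composition theorems of \cite{BJY} remove the logarithmic cost of error reduction, but we cannot afford even a constant factor per round.

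In their determinacy proof for obligation games, Chatterjee and Piterman \cite{CP} let both players make claims and follow a successor at which the claims still conflict. Theorem~\ref{thm:exchange} is a linear form of that step. Our networks use the method of span programs \cite{RS,LMRSS} and are close to the subspace graphs of Jeffery and Pass \cite{JP}. The positivity properties of $u/\sinh u$ and $u\coth u$ that we use are classical. They occur in L\'evy's stochastic area formula and in operator inequalities \cite{BP}.

\section{Background}

Constants in $O(\cdot)$ are absolute unless a subscript indicates otherwise. Throughout, $0<\eps\leq1$.

\paragraph{Game Trees}
A \emph{game tree} is a finite rooted tree whose internal nodes are \emph{decision nodes} or \emph{chance nodes}. Every decision node is owned by Max or by Min. A chance node $v$ has children $vz$, indexed by outcomes $z$, with probabilities $p_z$. Every leaf $v$ has a payoff $r(v)\in[0,1]$. The value $\val(v)$ is the payoff at a leaf, and is the maximum, minimum, or expectation of the values of the children at an internal node. We write $h(v)$ for the height of $v$, and $d\geq1$ for a bound on the height of the root.

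A \emph{size function} assigns numbers $N(v)\geq1$ to the nodes so that
\[
N(v)\geq\sum_{v'\text{ child of }v}N(v')\ \text{ at decision nodes},\qquad
N(v)\geq\max_zN(vz)\ \text{ at chance nodes}.
\]
The size $N$ of the tree is the size of its root. Notice that branching at chance nodes does not add to the size.

A \emph{uniform game} has $H\geq1$ rounds. Each round consists of a decision among $A\geq2$ actions, followed by a chance move with outcomes in $\{0,1\}^\ell$. Payoffs are $\ell$-bit numbers. Here $d=2H$, and $N(v)=A^k$ if $k$ decisions remain at $v$. Thus $N=A^H$.

\paragraph{Quantum Access}
The algorithm knows the shape of the tree, the positions of the chance nodes, and the size function. The rest is given by an oracle, which is controlled by a register holding a node $v$. For a decision node it returns the owner. For a leaf it returns the payoff. For a chance node it applies a unitary $O_v$ with
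\[
O_v|0\rangle=\sum_zq_z|z\rangle,\qquad |q_z|^2=p_z .
\]
A query is an application, possibly controlled, of the oracle or its inverse. Any workspace of $O_v$ is regarded as part of the outcome. A randomized simulator given as a circuit provides such an oracle: let $z$ be its random seed and replay the history. By \emph{time} we mean the number of queries and elementary gates, including the classical work of constructing the circuit.

\begin{theorem}[\cite{BS}]\label{thm:lower}
Evaluating a read-once AND-OR formula on $N$ variables with bounded error requires $\Omega(\sqrt N)$ quantum queries.
\end{theorem}

Taking trivial chance moves and Boolean payoffs, we see that approximating the value of a uniform game within $\eps<\frac12$ requires $\Omega(\sqrt N)$ queries.

\paragraph{The Factorization Norm}
Let $M$ be a real matrix indexed by finite sets $X$ and $Y$. Its \emph{factorization norm} $\|M\|$, usually called $\gamma_2(M)$, is the least $\gamma$ such that
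\[
M(x,y)=\ip{\phi(x)}{\phi'(y)}\quad\text{with}\quad |\phi(x)|^2\leq\gamma,\ \ |\phi'(y)|^2\leq\gamma .
\]
Here $|\cdot|$ is Euclidean length. Allowing complex vectors does not change the norm, and real vectors of dimension $|X|+|Y|$ suffice. The norm is the optimum of a semidefinite program (see \cite{LSS}). All products and functions of such matrices are taken \emph{entrywise}. Tensoring factorizations gives $\|MM'\|\leq\|M\|\,\|M'\|$. A \emph{difference} is a real matrix of the form $t(x,y)=t_1(x)-t_2(y)$.

\begin{lemma}\label{lem:fourier}
Let $t$ be a difference and $f:\mathbb R\to\mathbb R$ a Lipschitz function.
\begin{enumerate}
\item[(a)] $\|1/(1+t^2)\|\leq1$.
\item[(b)] If $f,f'\in L^2$, then $\|f(t)\|\leq(\|f\|_{L^2}\|f'\|_{L^2})^{1/2}$.
\item[(c)] If $f$ vanishes outside an interval of length $l$, then $\|f(t)\|\leq l\sup|f'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f(t)=\int\hat f(\xi)e^{\mathrm i\xi t}d\xi$, then $\|f(t)\|\leq\int|\hat f|$, because $e^{\mathrm i\xi t}=e^{\mathrm i\xi t_1(x)}e^{-\mathrm i\xi t_2(y)}$. For (a) take $\hat f(\xi)=e^{-|\xi|}/2$. Part (b) is the Carlson--Beurling inequality. By Cauchy--Schwarz and Plancherel, for every $\theta>0$,
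\[
\Big(\int|\hat f|\Big)^2\leq\frac\pi\theta\int(\theta^2+\xi^2)|\hat f|^2
=\frac12\big(\theta\|f\|_{L^2}^2+\theta^{-1}\|f'\|_{L^2}^2\big),
\]
and we optimize $\theta$. Part (c) follows from (b) and $|f|\leq l\sup|f'|$.
\end{proof}

\section{Conflicting Claims}

We define the weight of a conflict and show how it passes from a chance node to a child. The identity that we prove concerns one child at a time. For this reason the number of outcomes plays no role.

Fix integers $K\geq2$ and $w\geq2$. A \emph{claim} is an integer in $\{0,\dots,K\}$. All matrices in this section have rows indexed by pairs of claims $(a,a')$ and columns indexed by pairs of claims $(b,b')$. Intuitively, $a$ and $b$ are the claims of Max and Min at a node, and $a'$ and $b'$ are their claims at a child. Put
\[
S=a-b,\qquad S'=a'-b'.
\]
Every real linear combination of $S$ and $S'$ is a difference.

\subsection{Exponential Weights}

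Let $R=w^5K^2$ and $c=1/(2R+1)$. Consider the functions
\[
\kappa(u)=\frac u{\sinh u},\qquad \chi(u)=u\coth u,\qquad \psi(u)=e^u\kappa(u)=u+\chi(u),
\]
each of which equals $1$ at $0$. For $u=\lambda(S'-S)$ we have
\[
e^{\lambda S}(1+cu)=e^{\lambda S'}\cdot c\kappa(u)+e^{\lambda S}\cdot(1-c\chi(u)).
\]
The term $cu$ disappears when we average over the children. The first term on the right moves the conflict to the child, and the second leaves it at the node for another attempt. We show that the norms of the two coefficients add up to almost exactly $1$.

\begin{lemma}\label{lem:exp}
Let $0<\lambda\leq w^2$ and $u=\lambda(S'-S)$. Then $\|\kappa(u)\|\leq1$ and $\|1-c\chi(u)\|\leq1-c+c/w$.
\end{lemma}

\begin{proof}
Let $g_n=1/(1+u^2/(\pi n)^2)$. By Lemma~\ref{lem:fourier}(a), $\|g_n\|\leq1$. Euler's product $\kappa(u)=\prod_{n\geq1}g_n$ gives the first claim. The partial fraction expansion of $\coth$ is
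\[
\chi(u)=1+2\sum_{n\geq1}(1-g_n),\qquad\text{where}\quad 1-g_n=\frac{u^2g_n}{(\pi n)^2}.
\]
As $2cR=1-c$, we get
\[
1-c\chi(u)=2c\sum_{n\leq R}g_n-2cu^2\sum_{n>R}\frac{g_n}{(\pi n)^2}.
\]
The first term has norm at most $1-c$. Since $S'-S=(a'-a)-(b'-b)$, we have $\|u\|\leq2w^2K$. So the second term has norm at most $8cw^4K^2/(\pi^2R)\leq c/w$.
\end{proof}

\subsection{Weights Supported on Conflicts}

Let $\rho(t)=1-10|t|^3+15t^4-6|t|^5$ for $|t|\leq1$, and $\rho(t)=0$ otherwise. This function is $C^2$, takes values in $[0,1]$, and satisfies $\sum_{j\in\mathbb Z}\rho(t-j)=1$. Put $\alpha=w^2$. For $j\in\mathbb Z$ and $t\in\mathbb R$ define
\[
s_j=e^{j/w},\qquad \lambda_j=\alpha/s_j,\qquad E_j(t)=s_j^\alpha e^{\lambda_j(t-s_j)}.
\]
Let $\rho_j(t)=\rho(w\ln t-j)$ for $t>0$, and $\rho_j(t)=0$ for $t\leq0$. The \emph{weights} are
\[
k_j(t)=\rho_j(t)E_j(t).
\]
We also put $\sigma_j=\rho_{j-1}+\rho_j+\rho_{j+1}$. We use the following facts.
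\begin{enumerate}
\item[(W1)] The $\rho_j$ sum to $1$ on $(0,\infty)$. The function $\rho_j$ vanishes outside $(s_{j-1},s_{j+1})$. The function $\sigma_j$ equals $1$ on that interval and vanishes outside $(s_{j-2},s_{j+2})$. Both intervals have length $O(s_j/w)$. Moreover, $\rho_j'=O(w/s_j)$ and $\rho_j''=O(w^2/s_j^2)$.
\item[(W2)] We have $E_j(t)\geq t^\alpha$ for $t>0$, and $E_j(t)=O(t^\alpha)$ on $[s_{j-5},s_{j+5}]$. Indeed, $\ln(E_j(t)/t^\alpha)=w^2(e^y-1-y)$, where $y=\ln(t/s_j)$.
\end{enumerate}
Let $I=\lceil w\ln K\rceil$, and call $0,\dots,I$ the \emph{labels}. If $j$ is not a label, then $k_j$ vanishes at every integer that is at most $K$.

\begin{theorem}\label{thm:exchange}
There is an absolute constant $C_0\geq1$ with the following property. For every label $i$ there are real matrices $P_{i0},\dots,P_{iI}$ and $Q_i$ such that
\begin{equation}\label{eq:exchange}
k_i(S)\big(1+c\lambda_i(S'-S)\big)=\sum_{j=0}^Ik_j(S')P_{ij}+k_i(S)Q_i,
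\end{equation}
\[
\sum_{j=0}^I\|P_{ij}\|\leq c\Big(1+\frac{C_0}w\Big),\qquad
\|Q_i\|\leq1-c\Big(1-\frac{C_0}w\Big).
\]
\end{theorem}

\begin{proof}
Note that $s_j^\alpha=e^{jw}$. By (W1), (W2), and Lemma~\ref{lem:fourier}(c), every difference $t$ satisfies
\begin{equation}\label{eq:crude}
\|k_j(t)\|=O(we^{(j+1)w}),\qquad \|(\sigma_j/E_j)(t)\|=O(we^{-(j-2)w}).
\end{equation}
In both cases the support has length $O(s_j/w)$, and the derivative is $O(w^2/s_j)$ times the displayed exponential.

Let $u=\lambda_i(S'-S)$. Since $E_i(S)e^u=E_i(S')$, we have
\begin{equation}\label{eq:split}
k_i(S)(1+cu)=k_i(S')\,c\kappa(u)+k_i(S)(1-c\chi(u))+c\Delta,
\end{equation}
where
\[
\Delta=\big(\rho_i(S)-\rho_i(S')\big)E_i(S')\kappa(u).
\]
Let $\omega=1-\sum_{j\geq i-3}\rho_j$. We split $\Delta$ according to $1=\omega(S')+\sum_{j\geq i-3}\rho_j(S')$. There are three cases.

\begin{itemize}
\item Suppose that $|j-i|\leq3$. Then $\Delta\rho_j(S')=k_j(S')D_j$, where
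\[
D_j=-\frac{\sigma_jE_i}{E_j}(S')\cdot
\frac1{\lambda_i}\int_0^1\rho_i'\big(S+y(S'-S)\big)\,dy\cdot u\kappa(u).
\]
On the support of $\sigma_j$ the ratio $E_i/E_j$ is $O(1)$ by (W2). Its logarithmic derivative is $\lambda_i-\lambda_j=O(w/s_i)$. So $\sigma_jE_i/E_j$ has derivative $O(w/s_i)$ and support of length $O(s_i/w)$. By Lemma~\ref{lem:fourier}(c), the first factor has norm $O(1)$.

By the same lemma, for every $y$ the integrand has norm $O(s_i/w)\cdot O(w^2/s_i^2)=O(w/s_i)$. Hence the second factor has norm $O(1/w)$. The third factor has norm $O(1)$, by Lemma~\ref{lem:fourier}(b) for the fixed function $u^2/\sinh u$. Thus $\|D_j\|=O(1/w)$.

\item Suppose that $j\geq i+4$. Then $\rho_i\rho_j=0$, and $\Delta\rho_j(S')=k_j(S')D_j$, where
\[
D_j=k_i(S)\cdot(\sigma_j/E_j)(S')\cdot\psi(u).
\]
Wherever the first two factors are nonzero, $0\leq u\leq u_j$ with $u_j=w^2e^{(j-i+2)/w}$. The function $\psi$ is Lipschitz on $[0,\infty)$, and $u_j\geq1$. So we can replace $\psi$ by an $O(1)$-Lipschitz function that agrees with it on $[0,u_j]$ and vanishes outside $[-1,2u_j]$. This leaves $D_j$ unchanged, and the new factor has norm $O(u_j)$. With $m=j-i-3\geq1$, the bounds (\ref{eq:crude}) give
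\[
\|D_j\|=O\big(w^4e^{-wm+(m+5)/w}\big).
\]
The sum over $m\geq1$ is $O(w^4e^{-w})=O(1/w)$.

\item Finally, $\rho_i\omega=0$, and $\Delta\omega(S')=k_i(S)D_*$, where
\[
D_*=(\sigma_i/E_i)(S)\cdot(E_i\omega)(S')\cdot\kappa(u).
\]
The function $f=E_i\omega$ vanishes to the right of $s_{i-3}$. It satisfies $|f|\leq E_i$ and $|f'|=O(\lambda_iE_i)$. The $L^2$ norm of $E_i$ on $(-\infty,s_{i-3}]$ is $E_i(s_{i-3})/\sqrt{2\lambda_i}$. By Lemma~\ref{lem:fourier}(b) and (W2),
\[
\|f(S')\|=O(E_i(s_{i-3}))=O(e^{(i-3)w}).
\]
Together with (\ref{eq:crude}) and Lemma~\ref{lem:exp}, this gives $\|D_*\|=O(we^{-w})=O(1/w)$.
\end{itemize}

Put $D_j=0$ for $j<i-3$. Define
\[
P_{ii}=c\kappa(u)+cD_i,\qquad P_{ij}=cD_j\ \ (j\neq i),\qquad Q_i=1-c\chi(u)+cD_*.
\]
Terms for which $j$ is not a label vanish, as then $k_j(S')=0$. So (\ref{eq:split}) becomes (\ref{eq:exchange}). Since $\lambda_i\leq w^2$, the norm bounds follow from Lemma~\ref{lem:exp} and the three cases.
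\end{proof}

\section{Networks of Subspaces}

We translate a game tree into a system of local linear constraints. We then show that a player whose claim is true has a short solution of the system or of its dual.

A \emph{network} is a finite rooted tree of \emph{boxes}. Every box has one input edge, and its output edges are the input edges of its children. Every edge carries a finite-dimensional complex inner product space. Inner products are conjugate-linear in the first argument. Every box has a subspace $L$ of the direct sum of the spaces on its edges. We write the elements of $L$ as (input; outputs). Some boxes are designated as \emph{sinks}. A sink has no outputs, and its subspace is the whole input space.

A \emph{flow} assigns a vector to every edge. Its \emph{cost} is the sum of the squared lengths of these vectors. Its \emph{leak} is the part of this sum that comes from inputs of sinks. A flow is \emph{positive} if at every box it lies in $L$. A flow $g$ is \emph{negative} if at every box other than a sink
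\begin{equation}\label{eq:negative}
\ip{g_{\rm in}}{f_{\rm in}}=\sum_{\text{outputs }e}\ip{g_e}{f_e}\qquad\text{for all }f\in L .
\end{equation}
Both kinds of flows are closed under linear combinations.

\subsection{The Network of a Game Tree}

From now on $w\geq w_0=\lceil4C_0\rceil$. Put
\[
\delta=2C_0/w\leq\tfrac12,\qquad \beta=\frac{1+\delta}{1-\delta}\leq e^{4\delta}.
\]
Let $\cV=\mathbb C^{K+1}$, with basis $e_0,\dots,e_K$. We represent the claims of Max and Min by
\[
\tau_a=\sqrt\Lambda\,e_a,\qquad \nu^i_b=\frac1{\sqrt\Lambda}\sum_ak_i(a-b)e_a,
\qquad\text{so that}\quad\ip{\nu_b^i}{\tau_a}=k_i(a-b).
\]
Here $\Lambda=C_1K^{\alpha+1}$. By (W2) we can choose the absolute constant $C_1\geq1$ so that all these vectors have squared length at most $\Lambda$.

Fix a label $i$ and let $\mu=c\lambda_i$. Notice that $\mu K\leq1$. Factor each matrix of Theorem~\ref{thm:exchange} over the reals in dimension $O(K^2)$. Let $M$ be the disjoint union of the coordinate sets used for $P_{i0},\dots,P_{iI}$, and write $j(m)=j$ if $m$ belongs to $P_{ij}$. Let $M'$ be the coordinate set used for $Q_i$. We obtain real numbers $\phi_m(a,a')$ and $\phi'_m(b,b')$ such that
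\begin{align}
k_i(S)\big(1+\mu(S'-S)\big)={}&\sum_{m\in M}\phi_m(a,a')\phi'_m(b,b')\,k_{j(m)}(S')\notag\\
&+\sum_{m\in M'}\phi_m(a,a')\phi'_m(b,b')\,k_i(S).\label{eq:factored}
\end{align}
For all arguments, both $\phi$ and $\phi'$ satisfy
\begin{equation}\label{eq:budget}
\sum_{m\in M}\phi_m^2\leq c(1+\delta),\qquad\sum_{m\in M'}\phi_m^2\leq1-c(1-\delta).
\end{equation}
We use only (\ref{eq:factored}) and (\ref{eq:budget}). The factor $2$ in $\delta$ leaves room for computing the factorizations numerically.

For every node $v$ and label $i$ we define a network $\cN(v,i)$ with input space $\cV$.
\begin{itemize}
\item If $v$ is a leaf, the network is a single box with $L=\mathrm{span}\{e_a\mid a\leq Kr(v)\}$.

\item If $v$ is a decision node, the top box has one output for every child $v'$, leading to $\cN(v',i)$. Let $\theta_{v'}=(N(v')/N(v))^{1/4}$. The subspace is
\[
\Big\{\Big(\sum_{v'}\theta_{v'}x_{v'};\,(x_{v'})_{v'}\Big)\ \Big|\ x_{v'}\in\cV\Big\}
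\quad\text{or}\quad
\big\{(x;\,(\theta_{v'}x)_{v'})\mid x\in\cV\big\},
\]
according to whether $v$ is owned by Max or by Min.

\item If $v$ is a chance node, then $\cN(v,i)=\cN_J(v,i)$, where $J$ is a number of attempts that we fix later. The network $\cN_0(v,i)$ is a sink. For $n\geq1$ the top box of $\cN_n(v,i)$ is a \emph{splitter}. It has one output for every outcome $z$, with space $\cV\oplus\cV$, and its subspace is
\[
\Big\{\big(x;\,(q_zx,y_z)_z\big)\ \Big|\ x,y_z\in\cV,\ \sum_z\overline{q_z}\,y_z=0\Big\}.
\]
Output $z$ leads to a \emph{converter}. For every $m\in M$ the converter has an output leading to a copy of $\cN(vz,j(m))$. For every $m\in M'$ it has an output leading to a copy of $\cN_{n-1}(v,i)$. One further output leads to a sink, and its space has an orthonormal basis $e_{a,a'}$ indexed by pairs of claims. The subspace of the converter is spanned by the vectors
\begin{multline*}
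F(a,a')=\Big(\big(\tau_a,\ \mu(a'-a)\tau_a\big);\\
\big(\phi_m(a,a')\tau_{a'}\big)_{m\in M},\ \big(\phi_m(a,a')\tau_a\big)_{m\in M'},\ \sqrt\Lambda\,e_{a,a'}\Big).
\end{multline*}
The last output serves only to make these vectors well conditioned.
\end{itemize}
The boxes and edge spaces depend only on the shape of the tree. The oracle affects only the subspaces of leaf boxes, decision boxes, and splitters.

\subsection{Flows from Claims}

We define integers $\lo(v),\hi(v)\in\{0,\dots,K\}$ by the recursion for $K\val(v)$, rounding at every leaf and every chance node. We round down for $\lo$ and up for $\hi$. By induction,
\begin{equation}\label{eq:round}
K\val(v)-h(v)-1\leq\lo(v)\leq\hi(v)\leq K\val(v)+h(v)+1 .
\end{equation}
Put
\[
W(v)=\frac{12\Lambda}c\,(h(v)+1)\,\beta^{h(v)}\sqrt{N(v)},\qquad \zeta=(1-c/2)^J .
\]

\begin{lemma}\label{lem:flows}
For every node $v$, label $i$, and claims $a$ and $b$ the following hold.
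\begin{enumerate}
\item[(a)] If $a\leq\lo(v)$, then $\cN(v,i)$ has a positive flow with input $\tau_a$ and cost at most $W(v)$.
\item[(b)] If $b\geq\hi(v)$, then $\cN(v,i)$ has a negative flow with input $\nu_b^i$, cost at most $W(v)$, and leak at most $\zeta W(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the height, for all labels together.

Suppose that $v$ is a leaf. Part (a) is immediate. In (b), every $e_a$ in the spanning set of $L$ has $a\leq b$. Hence $k_i(a-b)=0$, and $\nu_b^i$ is orthogonal to $L$. The cost is at most $\Lambda$ and there is no leak.

Suppose that $v$ is owned by Max. For (a), choose a child $v'$ with $a\leq\lo(v')$. Use its flow multiplied by $1/\theta_{v'}$, and the zero flow below the other children. For (b), every child has $b\geq\hi(v')$, and we use its flow multiplied by $\theta_{v'}$. The conditions at the top box hold by the definition of its subspace. The bounds on cost and leak follow from
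\[
\theta_{v'}^{-2}\sqrt{N(v')}=\sqrt{N(v)},\qquad
\sum_{v'}\theta_{v'}^2\sqrt{N(v')}=\sum_{v'}\frac{N(v')}{\sqrt{N(v)}}\leq\sqrt{N(v)},
\]
as the input edge adds at most $\Lambda$ to the cost. If $v$ is owned by Min, we use all children with factors $\theta_{v'}$ in (a), and one child with $b\geq\hi(v')$ with factor $1/\theta_{v'}$ in (b). The same bounds apply.

Suppose that $v$ is a chance node, and let $W'=\max_zW(vz)$. We construct flows in $\cN_n(v,i)$ by induction on $n$. For $n=0$ the flow consists of the input vector, and its cost and leak are at most $\Lambda$. Let $n\geq1$.
\begin{itemize}
\item For (a), we have $0\leq a\leq\sum_zp_z\lo(vz)$. So for every $z$ we can choose a random claim $a'\in\{0,\lo(vz)\}$, with mean $a_z$, such that $\sum_zp_za_z=a$.

For fixed $z$ and $a'$, put $F(a,a')$ on the edges of converter $z$. Below output $m$ use $\phi_m(a,a')$ times the flow already constructed. This is the flow for $a'$ in $\cN(vz,j(m))$ if $m\in M$, and the flow for $a$ in $\cN_{n-1}(v,i)$ if $m\in M'$. Take the expectation over $a'$ and multiply by $q_z$. We get a positive flow from converter $z$ downwards, with input
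\[
\big(q_z\tau_a,\ q_z\mu(a_z-a)\tau_a\big).
\]
Since $\sum_zp_z(a_z-a)=0$, these vectors and the input $\tau_a$ form an element of the subspace of the splitter.

\item For (b), we have $\sum_zp_z\hi(vz)\leq b\leq K$. Choose random claims $b'\in\{\hi(vz),K\}$, with means $b_z$, such that $\sum_zp_zb_z=b$. On the edges of converter $z$ put
\begin{multline*}
\Big(\big((1-\mu(b'-b))\nu^i_b,\ \nu^i_b\big);\\
\big(\phi'_m(b,b')\nu^{j(m)}_{b'}\big)_{m\in M},\ \big(\phi'_m(b,b')\nu^i_b\big)_{m\in M'},\ 0\Big).
\end{multline*}
Condition (\ref{eq:negative}) for this vector and any spanning vector $F(a,a')$ is exactly (\ref{eq:factored}). As before, extend it by the flows already constructed, take the expectation over $b'$, and multiply by $q_z$. For an element $(x;(q_zx,y_z)_z)$ of the subspace of the splitter, the right side of (\ref{eq:negative}) is then
\[
\sum_zp_z\big(1-\mu(b_z-b)\big)\ip{\nu^i_b}{x}+\Big\langle\nu^i_b,\sum_z\overline{q_z}\,y_z\Big\rangle=\ip{\nu^i_b}{x}.
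\]
So we have a negative flow with input $\nu_b^i$.
\end{itemize}

Let $X_n$ be the cost of either flow, and $Y_n$ the leak of the negative one. The input of the splitter costs at most $\Lambda$. As $\mu K\leq1$, the input and last output of a converter together cost at most $5\Lambda$ before multiplication by $q_z$. Cost and leak are convex, and $\sum_z|q_z|^2=1$. Hence (\ref{eq:budget}) gives
\begin{align*}
X_n&\leq6\Lambda+c(1+\delta)W'+\big(1-c(1-\delta)\big)X_{n-1},\\
Y_n&\leq c(1+\delta)\zeta W'+\big(1-c(1-\delta)\big)Y_{n-1}.
\end{align*}
Using $X_0,Y_0\leq\Lambda$ and $\delta\leq\frac12$, we conclude that
\[
X_J\leq12\Lambda/c+\beta W'\leq W(v),\qquad Y_J\leq\zeta(\Lambda+\beta W')\leq\zeta W(v).\qedhere
\]
\end{proof}

\section{Quantum Evaluation of Game Trees}

We give algorithms in two settings. First, we bound the cost in terms of size and depth, which covers uniform games. Second, we remove the dependence on depth for trees in which only the payoffs are unknown.

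\subsection{Trees of Bounded Depth}

Consider a network whose top input space is $\mathbb C$. Work in the direct sum of all its edge spaces, and let $e$ be the vector that is $1$ on the top input edge and $0$ elsewhere. The top box has depth $0$. Every edge meets exactly one box of even depth. Every edge except the top input meets exactly one box of odd depth. Let $\Pi_0$ project onto the direct sum of the subspaces of the even boxes. Let $\Pi_1$ project onto the direct sum of $\mathbb Ce$ and the subspaces of the odd boxes. Put
\[
U=(2\Pi_1-\Id)(2\Pi_0-\Id),\qquad \overline U_T=\frac1T\sum_{t=0}^{T-1}U^t .
\]
The following is a version of the standard two-reflection argument \cite{LMRSS} that allows for leak.

\begin{lemma}\label{lem:walk}
If there is a positive flow with input $1$ and cost at most $2$, then $|\overline U_Te|^2\geq\frac12$. If there is a negative flow with input $1$, cost at most $T^2/16$, and leak at most $1/64$, then $|\overline U_Te|^2\leq\frac14$.
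\end{lemma}

\begin{proof}
A positive flow $f$ is fixed by both projections. Hence $\ip f{\overline U_Te}=\ip fe=1$, and Cauchy--Schwarz gives the first claim.

Given a negative flow, negate it on the input edges of the odd boxes and call the result $g$. By (\ref{eq:negative}), $g$ is orthogonal to the subspace of every box other than a sink. So $\Pi_0g=y_0$ and $\Pi_1g=e+y_1$, where $y_0$ and $y_1$ are the parts of $g$ on the inputs of even and odd sinks. Both have length at most $\frac18$. Expanding $Ug$ gives
\[
e=\tfrac12(\Id-U)g-y_1+(2\Pi_1-\Id)y_0 .
\]
As $\overline U_T(\Id-U)=(\Id-U^T)/T$, we get $|\overline U_Te|\leq|g|/T+\frac14\leq\frac12$.
\end{proof}

\begin{theorem}\label{thm:main}
For every integer $w\geq w_0$, the value of a game tree of size $N$ and depth at most $d$ can be approximated within $\eps$, with probability at least $\frac23$, using
\[
\sqrt N\cdot d^{O(1)}\cdot\exp\!\Big(O\big(d/w+w^2\log(2/\eps)\big)\Big)
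\]
quantum queries. For uniform games the time exceeds this bound by a factor polynomial in $H$, $w$, $1/\eps$, $\ell$, and $\log A$.
\end{theorem}

\begin{proof}
Let $v_0$ be the root. Put $B=\lceil2/\eps\rceil$, $G=d+1$, and $K=BG$. At most two of the $\rho_j(G)$ are nonzero, so some label $i$ has $\rho_i(G)\geq\frac12$. By (W2), $k_i(G)\geq G^\alpha/2$. Set
\[
W=\frac{12\Lambda}c(d+1)\beta^d\sqrt N,\quad Z=\frac{2W}{G^\alpha},\quad
T=\lceil6Z\rceil,\quad J=\Big\lceil\frac2c\ln(64Z^2)\Big\rceil .
\]
Then $W\geq W(v_0)$, $Z\geq\max\{1,W/k_i(G)\}$, and $\zeta Z^2\leq1/64$.

\smallskip
\emph{One test.} Let $b\in\{0,G,\dots,K-G\}$ and $a=b+G$. Above $\cN(v_0,i)$ place a box with input space $\mathbb C$, whose subspace is spanned by $(1;\tau_a/\sqrt W)$. We apply (\ref{eq:round}) and Lemma~\ref{lem:flows}.
\begin{itemize}
\item Suppose that $K\val(v_0)\geq b+2G$. Then $a\leq\lo(v_0)$. Divide the positive flow for $a$ by $\sqrt W$, and put $1$ on the new input edge. The result is a positive flow of cost at most $2$.
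\item Suppose that $K\val(v_0)\leq b-G$. Then $b\geq\hi(v_0)$. Multiply the negative flow for $b$ by $\sqrt W/k_i(G)$, and put $1$ on the new input edge. Since $\ip{\nu_b^i}{\tau_a}=k_i(G)$, condition (\ref{eq:negative}) holds at the new box. The cost is at most $1+Z^2\leq T^2/16$, and the leak is at most $\zeta Z^2\leq1/64$.
\end{itemize}
Prepare a uniform superposition over $0\leq t<T$, apply $U^t$ to $e$, and accept if the register of $t$ is still found in the uniform superposition. The acceptance probability is $|\overline U_Te|^2$. By Lemma~\ref{lem:walk} it is at least $\frac12$ in the first case and at most $\frac14$ in the second. With $O(\log B)$ repetitions we distinguish the cases with error at most $1/(3B)$.

\smallskip
\emph{The estimate.} Run all $B$ tests and output the fraction that accept. Let $x=B\val(v_0)$. With probability at least $\frac23$, all tests with $b/G\leq x-2$ accept and all tests with $b/G\geq x+1$ reject. Then the number that accept is within $2$ of $x$, and the error is at most $2/B\leq\eps$.

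\smallskip
\emph{Queries.} Name every edge and box by the sequence of outputs that leads to it from the top. The name of a box determines its type, its label, and its node of the game tree. To apply one of the two reflections, rewrite the name of an edge as the name of the incident box of the required parity, together with the position of the edge at that box. Then reflect in the subspace of that box, and undo the rewriting.

Converters, sinks, and the new top box need no queries. At a leaf box or decision box we query the payoff or the owner, reflect, and uncompute. At a splitter we conjugate by $O_v$, acting on the index $z$ of the output edges. This replaces $(q_z)_z$ by $|0\rangle$. The reflection then swaps the input with the first component of output $0$, negates the second component of output $0$, and negates the first components of the other outputs.

Thus $U$ takes $O(1)$ queries, and the total is $O(TB\log B)$. Finally,
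\[
T=O\big(d\,w^5K^3\,B^{w^2}e^{4\delta d}\sqrt N\big),
\]
which gives the stated bound.

\smallskip
\emph{Time.} Consider a uniform game. In the rest of the proof, ``polynomial'' refers to the five parameters in the statement. The numbers $K$, $I$, $\log T$, and $J$ are polynomial, and the network has depth $O(dJ)$. So names have polynomial length and can be processed reversibly in polynomial time. It suffices to implement each reflection within $1/(1000T)$ in operator norm. This changes acceptance probabilities by less than $1/100$.

The reflections at leaf boxes, splitters, sinks, and the top box are explicit. At a decision box the reflection is, up to sign, the reflection about $(1,\pm\theta,\dots,\pm\theta)$ with $\theta=A^{-1/4}$, tensored with the identity on $\cV$. This state can be prepared in polynomial time.

A converter has polynomial dimension, and its subspace depends only on its label. The matrices of Theorem~\ref{thm:exchange} have explicit entries. Semidefinite programming gives factorizations whose entries and squared lengths are within $\xi$ of the required values and bounds, in time polynomial in our parameters and $\log(1/\xi)$. If $\mathcal E$ is the matrix of errors in the entries, appending $\sqrt\xi\,e_x$ to $\phi(x)$ and $\mathcal E(\cdot,y)/\sqrt\xi$ to $\phi'(y)$ makes a factorization exact. This adds $O(K^2)$ coordinates, and adds $O(K^2\xi)$ to the squared lengths. Take $\xi=(TKw)^{-C}$ for a large constant $C$. Then the exact factorizations satisfy (\ref{eq:budget}), and we use them to define the network.

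Because of their last component, the vectors $F(a,a')/\sqrt\Lambda$ have a Gram matrix with all eigenvalues at least $1$. Its entries are $O(1)$. So the reflection in their span can be computed to the required accuracy in polynomial time. It can then be compiled into polynomially many gates \cite{NC}.
\end{proof}

\begin{corollary}\label{cor:uniform}
The value of a uniform game with $N=A^H$ can be approximated within $\eps$, with bounded error, using either of the following numbers of queries:
\begin{enumerate}
\item[(a)] $O_\eta\big(N^{1/2+\eta}\eps^{-O(1/\eta^2)}\big)$, for every $0<\eta<1$;
\item[(b)] $\sqrt N\exp\!\big(O(H^{2/3}\log^{1/3}(2/\eps)+\log(2/\eps))\big)$.
\end{enumerate}
The same bounds hold for time, up to a factor polynomial in $\ell$ and $\log A$. If $\eps<\frac12$ and $\eps=N^{-o(1)}$, the quantum query complexity is $N^{1/2+o(1)}$.
\end{corollary}

\begin{proof}
We have $d=2H\leq2\log_2N$. For (a), take $w=\lceil C/\eta\rceil$ with a large constant $C$. For (b), take $w=w_0+\lceil(H/\log(2/\eps))^{1/3}\rceil$. In both cases the factors polynomial in $H$, $w$, and $1/\eps$ are absorbed. The last claim follows from (b) and Theorem~\ref{thm:lower}.
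\end{proof}

\subsection{Trees of Arbitrary Shape}

Suppose now that the owners and probabilities are known, and only the payoffs are queried. We adapt the rebalancing of formulas due to Bshouty, Cleve, and Eberly \cite{BCE} and to Bonet and Buss \cite{BB}. Here we count all leaves, including those separated by chance moves.

\begin{lemma}\label{lem:balance}
Let $0<\eta<1$. Every game tree with $n$ leaves can be replaced by one with at most $n^{1+\eta}$ leaves and depth $O_\eta(\log n)$ that has the same value for all payoffs. Each new leaf is a copy of an old leaf or a constant.
\end{lemma}

\begin{proof}
We may assume that the tree is binary and that all probabilities are positive. Let $k=12^{1/\eta}$. We use induction on $n$, the case $n=1$ being trivial. Descend to a node $v$ with more than $(1-1/k)n$ leaves below it, whose two subtrees have $n_1,n_2\leq(1-1/k)n$ leaves. Let $n_0=n-n_1-n_2<n/k$. If $n_0=0$, rebalance the two subtrees.

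Otherwise, let $f(x)$ be the value of the tree when $v$ is replaced by a leaf with payoff $x$. The function $f$ is a composition of increasing affine maps and of maxima and minima with numbers that do not depend on $x$. By induction along the path to $v$, it equals the composition of the affine maps alone, clipped to an interval. Hence, for $x\in[0,1]$,
\[
f(x)=\max\big\{f(0),\ \min\{f(1),\ px+(1-p)y\}\big\}.
\]
Here $p$ is the product of the probabilities on the path. The number $y$ is a fixed convex combination of the values of the subtrees that leave the path at chance nodes, or $0$ if there are none.

Each of $f(0)$, $f(1)$, and $y$ is the value of a tree with at most $n_0+1\leq2n_0\leq(1-1/k)n$ leaves. Rebalance these three trees and the two subtrees of $v$, and combine them by the displayed formula. The number of leaves is at most
\[
3(2n_0)^{1+\eta}+n_1^{1+\eta}+n_2^{1+\eta}\leq(n_0+n_1+n_2)\,n^\eta=n^{1+\eta}.
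\]
Each level of the recursion adds at most $4$ to the depth, and there are $O(k\log n)$ levels.
\end{proof}

\begin{theorem}
For every $0<\eta<1$, the value of every known game tree with $n$ leaves can be approximated within $\eps$, with bounded error, using $O_\eta(n^{1/2+\eta}\eps^{-O_\eta(1)})$ quantum queries to the payoffs.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:balance} and use the number of leaves below a node as the size function. Then $\sqrt N\leq n^{1/2+\eta/2}$ and $d=O_\eta(\log n)$. Apply Theorem~\ref{thm:main} with $w$ sufficiently large in terms of $\eta$.
\end{proof}

\section{Planning and Games against Nature}

We apply our algorithm to two settings in which the number of rounds is large.

Consider a turn-based stochastic game, or a Markov decision process, given by a simulator. There are $A\geq2$ actions, rewards $r_t\in[0,1]$, and a discount factor $0<\gamma<1$. There is no bound on the number of states. The payoff is $(1-\gamma)\sum_{t\geq0}\gamma^tr_t$. Let $h_\gamma=1/\ln(1/\gamma)$.

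\begin{corollary}
For fixed $A$ and $\gamma$, the value of a given state can be approximated within $\eps$ using
\[
O_{A,\gamma}\Big((1/\eps)^{\frac12h_\gamma\ln A+O(1+h_\gamma^{2/3})}\Big)
\]
quantum calls to the simulator. As $\eps\to0$, $\Omega_{A,\gamma}\big((1/\eps)^{\frac12h_\gamma\ln A}\big)$ calls are necessary.
\end{corollary}

\begin{proof}
Truncation after $H=\lceil h_\gamma\ln(2/\eps)\rceil$ rounds changes the value by at most $\eps/2$. Apply Corollary~\ref{cor:uniform}(b) with accuracy $\eps/2$. A query takes $O(H)$ calls to the simulator.

For the lower bound, take a deterministic $A$-ary tree of depth $H=\lfloor h_\gamma\ln(1/(3\eps))\rfloor$, owned by Max. Its leaves are absorbing and have reward $0$ or $1$, and all other rewards are $0$. The value is $\gamma^H\geq3\eps$ if some leaf has reward $1$, and is $0$ otherwise. Now apply Theorem~\ref{thm:lower} to the OR of $A^H$ bits.
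\end{proof}

Thus, as $\gamma\to1$, the optimal exponent of $1/\eps$ is $(\frac12+o(1))h_\gamma\ln A$. On the same instances a classical algorithm needs the exponent $h_\gamma\ln A$.

Next consider public-coin interactive proofs with prescribed message lengths, in which the prover sends $b$ bits in total. Goldreich and H{\aa}stad \cite{GH} gave a classical simulation in time $2^{O(b\log b)}\mathrm{poly}(n)$ on inputs of length $n$.

\begin{corollary}
A language with such a proof system, with any number of rounds, can be decided in bounded-error quantum time $2^{b/2+O(b^{2/3})}\mathrm{poly}(n)$.
\end{corollary}

\begin{proof}
Regard every bit of the prover as a decision of Max, followed by a possibly trivial chance move. Add one dummy decision before the first message of the verifier. Let the payoff be $1$ if the verifier accepts and $0$ otherwise. This is a uniform game with $A=2$ and $H=b+1$, whose oracle runs in polynomial time. Its value is at least $\frac23$ or at most $\frac13$, according to whether the input is in the language. Apply Corollary~\ref{cor:uniform}(b) with $\eps=\frac1{10}$.
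\end{proof}

\section{Conclusions and Future Work}

We showed that the exponent $1/2$ in quantum evaluation of game trees is unaffected by chance moves, at a cost polynomial in the inverse accuracy. The proof represents claims about the value as vectors, and passes their inner products through a chance node with an overhead that tends to $1$.

Our bounds are not tight in every parameter. The exponent of $1/\eps$ in Corollary~\ref{cor:uniform}(a) grows as $\eta\to0$, and we have not determined the best tradeoff. In particular, we do not know whether $\sqrt N\,\mathrm{poly}(H/\eps)$ queries suffice. It would also be interesting to replace the known size function by the size of the tree that a classical pruning algorithm explores.

\end{document}
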